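\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\FOP}{\mathrm{FOP}}
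\newcommand{\NFOP}{\mathrm{NFOP}}

\title{Henselian valued fields and $\NIP$ fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all existential formulas of a non-trivially valued henselian
field of equal characteristic are $\NIP$ if and only if the field is separably
defectless Kaplansky and all existential formulas of its residue field are
$\NIP$. The same holds at every level of the quantifier hierarchy. This
completes a classification which Soto Moreno had obtained conditionally. We
also prove it for the $k$-independence property and, for $k\geq2$, for the
functional order property $\FOP_k$.
\end{abstract}

\maketitle

\section{Introduction}

According to the Ax--Kochen--Ershov philosophy, a well-behaved henselian field
is no more complicated than its residue field and its value group. For the
independence property, this was made precise by Delon \cite{Del} in residue
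characteristic $0$, and then by B\'elair \cite{Bel} and by Jahnke and Simon
\cite{JS} for Kaplansky fields. Anscombe and Jahnke \cite{AJ} went on to
classify the $\NIP$ henselian valued fields in terms of their residue fields.
In equal characteristic, a non-trivially valued henselian field is $\NIP$
exactly when it is separably defectless Kaplansky and has $\NIP$ residue field.

The algebraic half of this classification uses very little of the hypothesis:
it is enough that the \emph{existential} formulas are $\NIP$. This led Soto
Moreno \cite{SM2} to ask whether the classification holds separately at each
level $\Sigma_n$ of the quantifier hierarchy. He proved that the conditions are
necessary. He obtained their sufficiency under an unproved hypothesis on
indiscernible sequences of tuples in valued fields
\cite[Theorem~1.4]{SM2}. As he explains, the obstacle is that the usual proofs
of transfer begin by reducing to formulas $\varphi(x;y)$ with $x$ a single
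variable, and no such reduction is known inside $\Sigma_n$.

Here we answer the question positively. The argument applies equally to the two
usual higher-arity properties, the $k$-independence property $\IP_k$
\cite{CPT} and the functional order property $\FOP_k$ \cite{ACT}. The ordinary
independence property is $\IP_1$.

\begin{theorem*}[\ref{T:classification}]
Let $(K,v)$ be a non-trivially valued henselian field of equal characteristic,
let $n\geq1$, and let $\cP$ be $\IP_k$ for some $k\geq1$ or $\FOP_k$ for some
$k\geq2$. The following are equivalent:
\begin{enumerate}
\item No $\Sigma_n$-formula has $\cP$ in $(K,v)$.
\item $(K,v)$ is separably defectless Kaplansky, and no $\Sigma_n$-formula has
$\cP$ in the residue field.
\end{enumerate}
\end{theorem*}

The proof treats all variables at once. A polynomial $P(x,y)$ is a linear form
in the monomials in $y$, and the leading term of a sum can be read off from the
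leading terms of the summands unless there is cancellation. We show that any
long sequence of vectors over a valued field has a long subsequence along
which, in suitable coordinates, each linear form suffers cancellation only
boundedly often (Proposition~\ref{P:basis}). The coordinates do not depend on
the form, so a whole shattered configuration can be moved to the residue field
and the value group. No quantifier is added in the process.

The method has some further consequences:
\begin{itemize}
\item The transfer holds for arbitrary expansions of the residue field and of
the value group, again level by level (Theorem~\ref{T:transfer}).
\item For $k\geq2$, we obtain a classification of the $\NFOP_k$ henselian
valued fields of equal characteristic in terms of their residue fields
(Corollary~\ref{C:NFOP}).
\item $\NIP_k$ and $\NFOP_k$ transfer to all valued difference or differential
fields which eliminate field quantifiers (Corollary~\ref{C:operators}).
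\end{itemize}

Without a bound on the quantifiers, transfer of $\NIP_k$ to henselian valued
fields is due to Boissonneau \cite{Boi2}. We know of no earlier transfer
theorem of this kind for $\NFOP_k$. For sequences of single elements, the role
of Proposition~\ref{P:basis} is played by the description of indiscernible
sequences in valued fields, see \cite{Che}. Its closest relative in higher
dimension is P\'or's universality theorem for sequences of real vectors
\cite{Por}. Like P\'or, we use linear forms which vanish on some initial and
some final terms of the sequence.

Section~\ref{S:prelim} puts formulas into a convenient normal form.
Section~\ref{S:grids} contains the combinatorics, which is valid in every
valued field. The transfer theorem and its applications are in
Section~\ref{S:transfer}, and Section~\ref{S:open} records two questions,
including the case of mixed characteristic, which we do not settle.

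\section{Preliminaries on valued fields}\label{S:prelim}

\subsection{Elimination of field quantifiers}

We write $[m]=\{1,\dots,m\}$. The $\Sigma_0$-formulas are the quantifier-free
ones, and a $\Sigma_{n+1}$-formula is one of the form $\exists y\,\neg\psi$,
where $y$ is a finite tuple and $\psi$ is $\Sigma_n$. Formulas are taken up to
logical equivalence.

A valued field $(K,v)$ has valuation ring $\cO$, residue field $\kappa$ and
value group $\Gamma$. We regard it as a structure with the three sorts $K$,
$\kappa$ and $\Gamma\cup\{\infty\}$. It is \emph{Kaplansky} if $\kappa$ has
characteristic $0$, or if $\kappa$ has characteristic $p>0$, $\Gamma$ is
$p$-divisible and $\kappa$ has no finite extension of degree divisible by $p$.
In both cases $\kappa$ is perfect. It is \emph{separable-algebraically maximal}
if it has no proper immediate separable algebraic extension. This is the case
when it is henselian and separably defectless.

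An \emph{$\ac$-valued field} is a valued field with a multiplicative map
$\ac\colon K\to\kappa$ which vanishes only at $0$ and agrees with the residue
map on $\cO^\times$. Such a map exists when $K$ is $\aleph_1$-saturated, and it
extends uniquely to every extension of $K$ with the same value group. We put
\[
\RV=(\kappa^\times\times\Gamma)\cup\{(0,\infty)\},\qquad \rv(a)=(\ac(a),v(a)).
\]
Thus $\rv\colon K\to\RV$ is a multiplicative surjection.

Let $\cL$ be the language with the ring operations on $K$ and on $\kappa$, the
ordered group structure and $\infty$ on $\Gamma$, and the maps $v$ and $\ac$.
The residue map is obtained from $v$ and $\ac$ by a quantifier-free case
distinction. In characteristic $p>0$, the language $\cL$ also contains the
functions $\lambda_\nu(c;b_1,\dots,b_\ell)$ on $K$, for $\ell\geq0$ and
$\nu\in\{0,\dots,p-1\}^\ell$. If $b$ is $p$-independent and $c\in K^p(b)$, they
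are determined by
\[
c=\sum_\nu\lambda_\nu(c;b)^p\,b^\nu,
\]
and otherwise they are $0$. A \emph{field term} is a term of sort $K$. It
involves only variables of sort $K$. An \emph{enrichment} of $\cL$ is obtained
by adding symbols, each of which concerns only the sort $\kappa$ or only the
sort $\Gamma$.

Fix a characteristic and, if it is positive, a degree of imperfection in
$\N\cup\{\infty\}$. Let $T$ be the $\cL$-theory of the non-trivially valued,
separable-algebraically maximal Kaplansky $\ac$-valued fields of equal
characteristic with these invariants.

\begin{fact}[Pas \cite{Pas} in characteristic $0$, Soto Moreno \cite{SM1} in
general]\label{F:QE}
Modulo $T$, every $\cL$-formula is equivalent to one without quantifiers over
the sort $K$.
\end{fact}

\subsection{Keeping track of quantifiers}

Fix an enrichment of $\cL$. Let $\cB_n$ be the set of Boolean combinations of
$\Sigma_n$-formulas in the language of $\kappa$ and $\Sigma_n$-formulas in the
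language of $\Gamma$. The refinement of Fact~\ref{F:QE} which controls
quantifier complexity is due to Soto Moreno \cite{SM1,SM2}. We include a proof
of the form that we use.

\begin{lemma}\label{L:extend}
Let $M,N\models T$, and suppose given embeddings $\kappa_M\subseteq\kappa_N$ of
fields and $\Gamma_M\subseteq\Gamma_N$ of ordered groups. Then $M$ is an
$\cL$-substructure of some $M'\models T$ with residue field $\kappa_N$ and
value group $\Gamma_N$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic exponent, and let $(\tau_i)_i$ be a transcendence
basis of $\kappa_N$ over $\kappa_M$. The Gauss extension
$M(X_i^{1/p^\infty})_i$ has the perfect residue field
$\kappa_M(\tau_i^{1/p^\infty})_i$, over which $\kappa_N$ is separable
algebraic. So an unramified extension of its henselisation has residue field
$\kappa_N$. The value group has not changed, and hence $\ac$ extends.

Next we enlarge the value group by transfinite recursion, keeping it
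$p$-divisible. Let $\Delta\subsetneq\Gamma_N$ be the current group. If some
$\gamma\in\Gamma_N$ has infinite order modulo $\Delta$, adjoin $X^{1/p^\infty}$
with $X$ transcendental and $v(X)=\gamma$. Otherwise some $\gamma$ has prime
order $q$ modulo $\Delta$, and $q\neq p$ because $\Delta$ is $p$-divisible.
Then adjoin a $q$-th root of an element $a$ with $\rv(a)=(1,q\gamma)$. In both
cases the residue field is unchanged, and $\ac$ extends by sending the adjoined
elements to $1$.

Finally, let $M'$ be a maximal immediate separable algebraic extension of the
field so obtained. In positive characteristic, a $p$-basis of $M$ remains a
$p$-basis at each step. So $M'$ has the same degree of imperfection as $M$, and
its functions $\lambda_\nu$ extend those of $M$.
\end{proof}

\begin{proposition}\label{P:normal}
Let $\varphi(x,\xi,\gamma)$ be a $\Sigma_n$-formula of the enriched language,
where $x,\xi,\gamma$ are tuples of sorts $K,\kappa,\Gamma$. Modulo $T$, it is
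equivalent to a formula $\theta(\rv t(x),\xi,\gamma)$, with $\theta\in\cB_n$
and $t$ a tuple of field terms.
\end{proposition}

\begin{proof}
Let $\Phi$ be the set of positive Boolean combinations of $\cL$-formulas
$\psi(\ac t(x),\xi)$ and $\chi(v(t(x)),\gamma)$, where $\psi$ is an existential
formula of $\kappa$ and $\chi$ is an existential formula of $\Gamma$.

\begin{claim*}
Modulo $T$, each existential $\cL$-formula is equivalent to one in $\Phi$.
\end{claim*}

Let $a$ and $b$ be tuples in models $M$ and $N$ of $T$, such that every formula
of $\Phi$ true of $a$ is true of $b$. By compactness, it suffices to show that
every existential formula true of $a$ is true of $b$. We may take $N$
sufficiently saturated. Then there are embeddings $\kappa_M\to\kappa_N$ and
$\Gamma_M\to\Gamma_N$ which send the value at $a$ of each term of sort $\kappa$
or $\Gamma$ to its value at $b$. Let $M'$ be given by Lemma~\ref{L:extend}.
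Since $t=0$ is equivalent to $\ac(t)=0$, the tuples $a$ in $M'$ and $b$ in $N$
satisfy the same formulas without field quantifiers. By Fact~\ref{F:QE} they
have the same type. Existential formulas pass from $M$ to $M'$, and the claim
follows.

We now use induction on $n$, the case $n=0$ being clear. By the induction
hypothesis, a $\Sigma_{n+1}$-formula is equivalent to
$\exists y\,\eta\;\theta_0(\rv t(x,y),\eta,\xi,\gamma)$, where
$\theta_0\in\cB_n$, $y$ is of sort $K$ and $\eta$ is a tuple of variables of the
other two sorts. Rewrite this as
\[
\exists\eta\,\zeta\;\bigl[\theta_0(\zeta,\eta,\xi,\gamma)\wedge
\exists y\,(\rv t(x,y)=\zeta)\bigr]
\]
and apply the claim to the second conjunct. The bracket becomes a disjunction
of conjunctions of a $\Sigma_{n+1}$-formula of $\kappa$ and a
$\Sigma_{n+1}$-formula of $\Gamma$. The outer quantifiers can be distributed
over the disjunction, and then over the two sorts.
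\end{proof}

\subsection{Terms in positive characteristic}

The functions $\lambda_\nu$ mix their arguments, and we shall need to separate
them again. Suppose that a field of characteristic $p$ has a finite $p$-basis
$\beta$. For an element $c$, let $\Lambda(c)=(c_\mu)_\mu$ be the tuple with
$c=\sum_\mu c_\mu^p\beta^\mu$. We apply $\Lambda$ to tuples entry by entry, and
write $\Lambda^h$ for the $h$-fold iterate.

A \emph{piecewise rational map} is given by a finite partition of affine space
into sets defined by polynomial equations and inequations over $\F_p$ and, on
each part, a tuple of quotients of polynomials over $\F_p$ whose denominators
do not vanish there.

\begin{lemma}\label{L:terms}
Let $p>0$, and let $t(z)$ be a finite tuple of field terms.
\begin{enumerate}
\item There is $e\in\N$ with the following property. For every field $K$ of
characteristic $p$ and every finite $Z\subseteq K^{|z|}$, there is a purely
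inseparable extension $K'$ of $K$ with $[K':K'^p]\leq p^e$, such that $t$ takes
the same values on $Z$ in $K$ and in $K'$.
\item For every $e'\in\N$ there are $h\in\N$ and a piecewise rational map $\rho$
such that $t(z)=\rho(\Lambda^h(z),\beta)$ holds identically in every field with
a $p$-basis $\beta$ of length $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ bound the number of arguments of the symbols $\lambda_\nu$ in $t$.
Let $W\subseteq K$ be the finite set of values on $Z$ of the subterms of $t$,
and let $E$ be the set of $p$-independent tuples from $W$ of length at most
$e$, including the empty tuple. By Zorn's lemma there is a maximal purely
inseparable extension $K'$ in which all members of $E$ remain $p$-independent.

Suppose that $[K':K'^p]>p^e$. Then $K'^p$ is infinite, and the fields $K'^p(b)$
with $b\in E$ are finitely many proper $K'^p$-subspaces of $K'$. Choose
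$c\in K'$ outside their union. Each tuple $(b,c)$ is $p$-independent. The field
of $p$-th powers of $K'(c^{1/p})$ is $K'^p(c)$, so each $b\in E$ is still
$p$-independent in this proper extension of $K'$. This contradicts maximality.

A tuple from $W$ of length at most $e$ is thus $p$-independent in $K$ if and
only if it is so in $K'$. For $p$-independent $b$, the condition $c\in K^p(b)$
says that $(b,c)$ is $p$-dependent, and the coefficients $\lambda_\nu(c;b)$ are
then unique. By induction, every subterm of $t$ takes the same values on $Z$ in
both fields.

(2) Consider the functions $\rho(\Lambda^h(z),\beta)$, for all $h$ and $\rho$.
The entries of $\Lambda^h(z)$ are polynomials in $\Lambda^{h+1}(z)$ and
$\beta$. So we may always increase $h$, and this class of functions is closed
under composition with piecewise rational maps.

It is also closed under $\Lambda$. Indeed, let $P$ be a polynomial in
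$\Lambda^h(z)$ and $\beta$. Expanding each entry of $\Lambda^h(z)$ in the basis
$(\beta^\mu)_\mu$ and collecting terms shows that the entries of $\Lambda(P)$
are polynomials in $\Lambda^{h+1}(z)$ and $\beta$. For quotients we have
$\Lambda(P/Q)=\Lambda(PQ^{p-1})/Q$.

Finally, the equation $c=\sum_\nu u_\nu^pb^\nu$ is equivalent to the linear
system $\Lambda(c)=\sum_\nu u_\nu\Lambda(b^\nu)$, and $b$ is $p$-independent if
and only if the vectors $\Lambda(b^\nu)$ are linearly independent. By Cramer's
rule, $\lambda_\nu(c;b)$ is a piecewise rational function of these vectors and
of $\Lambda(c)$. None of these computations depends on the field, so (2)
follows by induction on terms.
\end{proof}

\section{Sequences of vectors and grids}\label{S:grids}

\subsection{The properties $\IP_k$ and $\FOP_k$}

Let $R(x;y_1,\dots,y_k)$ be a relation. A \emph{grid of size $m$} is a family
$(a^j_i)_{j\in[k],\,i\in[m]}$, where $a^j_i$ is a value of the tuple $y_j$. A
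\emph{subgrid} is obtained by passing to subsequences of a common length. The
\emph{trace} on the grid of a value $b$ of $x$ is
\[
\{(i_1,\dots,i_k)\in[m]^k : R(b;a^1_{i_1},\dots,a^k_{i_k})\}.
\]

\begin{definition}
For $\cP=\IP_k$, let $\cP_m$ consist of all subsets of $[m]^k$. For
$\cP=\FOP_k$, let $\cP_m$ consist of the subsets which are closed under
decreasing the last coordinate. A \emph{$\cP$-grid} for $R$ is a grid, of size
$m$ say, on which every member of $\cP_m$ is a trace. We say that $R$
\emph{has $\cP$} if it has arbitrarily large $\cP$-grids. A structure is
$\NIP_k$, respectively $\NFOP_k$, if no formula has $\IP_k$, respectively
$\FOP_k$, in it.
\end{definition}

By compactness, this agrees with the definitions in \cite{CPT} and \cite{ACT}.
A formula with $\IP_k$ has $\FOP_k$. If $k\geq2$, a formula with $\FOP_k$ has
$\IP_1$ for the partition $(x;y_1\dots y_k)$, as one sees from the sets
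$S\times[m]^{k-1}$.

From now on, $\cP$ is one of these properties. We use only two things about it.
The first is immediate from the definition:
\begin{itemize}
\item[$(*)$] If $f_1,\dots,f_k\colon[M]\to[m]$ are weakly increasing, then the
preimage under $f_1\times\dots\times f_k$ of a member of $\cP_m$ lies in
$\cP_M$.
\end{itemize}
Taking the $f_j$ to be retractions, we see that a subgrid of a $\cP$-grid is a
$\cP$-grid. The second is the following.

\begin{fact}[\cite{CPT} for $\IP_k$, \cite{ACT} for $\FOP_k$]\label{F:boolean}
In any structure, the formulas $\varphi(x;y_1,\dots,y_k)$ which do not have
$\cP$ are closed under Boolean combinations.
\end{fact}

\subsection{Coordinates without cancellation}

Let $(K,v)$ be any valued field.

\begin{definition}
A finite sum $\sum_lt_l$ in $K$ is \emph{clean} if
$v(\sum_lt_l)=\min_lv(t_l)$. A square matrix is \emph{balanced} if it can be
brought into $\mathrm{GL}_r(\cO)$ by multiplying its rows and columns by
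non-zero scalars.
\end{definition}

Empty sums and sums of zeros count as clean.

\begin{lemma}\label{L:balanced}
A Kronecker product of balanced matrices is balanced. If $W$ is a balanced
$r\times r$ matrix, $r\geq1$, and $u\in K^r$, then $\sum_lW_{il}u_l$ is clean
for some $i$.
\end{lemma}

\begin{proof}
The first assertion holds because Kronecker products preserve both diagonal
matrices and invertibility over $\cO$. For the second, scaling a row does not
affect cleanness, and scaling a column can be compensated in $u$. So assume
that $W\in\mathrm{GL}_r(\cO)$. Then $\min_iv((Wu)_i)=\min_lv(u_l)$. An index
$i$ attaining the minimum satisfies
$v((Wu)_i)\leq\min_lv(W_{il}u_l)$, and the reverse inequality always holds.
\end{proof}

\begin{proposition}\label{P:basis}
For all $d,m$ there is $N$, independent of $K$, with the following property.
Given $A_1,\dots,A_N\in K^d$, there are a set $I\subseteq[N]$ of size $m$, a
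subspace $V\subseteq K^d$ containing $A_i$ for all $i\in I$, and a basis
$w_1,\dots,w_r$ of the dual of $V$, such that the matrix
\[
\bigl(w_l(A_{i_j})\bigr)_{j,l\in[r]}
\]
is balanced for all $i_1<\dots<i_r$ in $I$.
\end{proposition}

\begin{proof}
We pass to subsequences several times, at a cost which depends only on $d$ and
$m$. By Ramsey's theorem we may assume that, for each $s\leq d+1$, either all
or none of the $s$-element subfamilies are linearly independent. Then the
vectors span a space $V$ of some dimension $r\leq d$, and any $r$ of them form
a basis. If $r\leq1$, any basis of the dual of $V$ will do. So let $r\geq2$.
Fix a determinant on $V$, and for an $r$-element set $J$ of indices put
\[
D(J)=v\bigl(\det(A_i)_{i\in J}\bigr)\in\Gamma.
\]

When a set $S$ of $r-2$ indices is understood, we write $[a,b]$ for
$D(S\cup\{a,b\})$. By the three-term Pl\"ucker relation, for distinct
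$a,b,c,e\notin S$,
\begin{equation}\label{E:plucker}
\min\bigl\{[a,b]+[c,e],\ [a,c]+[b,e],\ [a,e]+[b,c]\bigr\}
\text{ is attained at least twice.}
\end{equation}
By Ramsey's theorem again, we may assume that for $a<b<c<e$ outside $S$ the
truth of the equation
\begin{equation}\label{E:cross}
[a,c]+[b,e]=[a,e]+[b,c]
\end{equation}
depends only on the positions of $a,b,c,e$ in the ordered set
$S\cup\{a,b,c,e\}$. Call every third index \emph{retained}.

\begin{claim*}
Suppose that $a<b<c<e$ are retained, and that $S$ meets neither the interval
from $a$ to $b$ nor the interval from $c$ to $e$. Then \eqref{E:cross} holds,
and
\begin{equation}\label{E:ineq}
[a,b]+[c,e]\geq[a,c]+[b,e].
\end{equation}
\end{claim*}

To see this, choose indices $a=a_1<a_2<a_3=b$ and $c=c_1<c_2<c_3<c_4=e$. For
each $j$, by \eqref{E:plucker}, two of the three quantities
\[
[a_1,c_j]+[a_2,a_3],\qquad[a_2,c_j]+[a_1,a_3],\qquad[a_3,c_j]+[a_1,a_2]
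\]
are equal. There are three possible pairs and four values of $j$. So the same
pair, say the $h$-th and the $h'$-th quantity with $h<h'$, occurs for two
values $j<j'$. Subtracting the two equalities gives
\[
[a_h,c_j]+[a_{h'},c_{j'}]=[a_h,c_{j'}]+[a_{h'},c_j].
\]
This is \eqref{E:cross} for $a_h<a_{h'}<c_j<c_{j'}$. These indices have the
same positions relative to $S$ as $a,b,c,e$, so \eqref{E:cross} holds for
$a,b,c,e$. Now \eqref{E:ineq} follows from \eqref{E:plucker}, and the claim is
proved.

Keep only $m+2r$ retained indices, and rename them $1,\dots,m+2r$. Write
$l^*=m+r+l$ for $l\in[r]$, and let $I=\{r+1,\dots,r+m\}$. Define
\[
w_l(A)=\det(A_1,\dots,A_{l-1},A,A_{(l+1)^*},\dots,A_{r^*}),
\]
and put $\gamma_l(i)=v(w_l(A_i))\in\Gamma$ for $l\leq i\leq l^*$.

\smallskip\noindent
\emph{Step 1. There is $C\in\Gamma$ such that, for all $i_1<\dots<i_r$,}
\begin{equation}\label{E:sum}
D(i_1,\dots,i_r)=C+\sum_l\gamma_l(i_l).
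\end{equation}
By a \emph{move} we mean changing one entry of an increasing tuple so that it
stays increasing. Consider a move which changes the $l$-th entry from $a$ to
$b>a$. By \eqref{E:cross}, the resulting change in $D$ stays the same if we
first move an earlier entry, keeping it below $a$, or a later entry, keeping it
above $b$. By a succession of such moves, the earlier entries can be brought to
$1,\dots,l-1$ and the later ones to $(l+1)^*,\dots,r^*$. So the change in $D$
is $\gamma_l(b)-\gamma_l(a)$. Hence $D-\sum_l\gamma_l(i_l)$ is invariant under
moves. Any two increasing tuples are connected by moves, which gives
\eqref{E:sum}.

\smallskip\noindent
\emph{Step 2. The $w_l$ form a basis of the dual of $V$, and for all
$i_1<\dots<i_r$,}
\begin{equation}\label{E:det}
v\bigl(\det(w_l(A_{i_j}))_{j,l}\bigr)=\sum_l\gamma_l(i_l).
\end{equation}
For the tuple $(1,\dots,r)$ the matrix is triangular, since $w_l(A_j)=0$ when
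$j<l$, and its diagonal entries are non-zero. So the $w_l$ form a basis, and
\eqref{E:det} holds for this tuple. In general, the left side of \eqref{E:det}
differs from $D(i_1,\dots,i_r)$ by a constant, by multiplicativity of
determinants. So does the right side, by \eqref{E:sum}.

\smallskip\noindent
\emph{Step 3. For $l<r$, the function $g_l=\gamma_l-\gamma_{l+1}$ is weakly
increasing on $I$.}
Let $b<c$ be in $I$. Apply \eqref{E:ineq} with $a=l$, $e=(l+1)^*$ and
$S=\{1,\dots,l-1\}\cup\{(l+2)^*,\dots,r^*\}$. After substituting \eqref{E:sum}
and cancelling, it reads
$\gamma_{l+1}(b)+\gamma_l(c)\geq\gamma_{l+1}(c)+\gamma_l(b)$, that is,
$g_l(c)\geq g_l(b)$.

\smallskip\noindent
\emph{Step 4. The matrices are balanced.}
Fix $i_1<\dots<i_r$ in $I$. Put $\delta_1=0$ and
$\delta_{l+1}=\delta_l+g_l(i_l)$, and let $f_j(l)=\gamma_l(i_j)+\delta_l$. Then
\[
f_j(l+1)-f_j(l)=g_l(i_l)-g_l(i_j).
\]
By Step~3 this is $\leq0$ for $l<j$ and $\geq0$ for $l\geq j$. So $f_j$ attains
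its minimum at $l=j$. Multiply the $l$-th column of $(w_l(A_{i_j}))_{j,l}$ by
an element of value $\delta_l$, and the $j$-th row by an element of value
$-f_j(j)$. The new matrix has entries in $\cO$ and units on the diagonal. By
\eqref{E:det}, its determinant has the same value as the product of its
diagonal entries, and so it is a unit.
\end{proof}

\begin{remark}
By Lemma~\ref{L:balanced}, for every linear form $\sum_lu_lw_l$ the sum
$\sum_lu_lw_l(A_i)$ is clean for all but at most $d-1$ indices $i\in I$. If
$A_i=(1,a_i)$ for a pseudo-Cauchy sequence $(a_i)$, the two coordinates of
$A_i$ are, up to sign, the differences between $a_i$ and a late term and
between $a_i$ and an early term.
\end{remark}

\subsection{Passing to leading terms}

Now let $K$ be an $\ac$-valued field. For a finite family
$(\xi_l,\gamma_l)_l$ in $\RV$, let $\gamma=\min_l\gamma_l$ and
$\xi=\sum_{\gamma_l=\gamma}\xi_l$. We define
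$\bigoplus_l(\xi_l,\gamma_l)$ to be $(\xi,\gamma)$ if $\xi\neq0$, and
$(0,\infty)$ otherwise. Then
\begin{equation}\label{E:clean}
\rv\Bigl(\sum_lt_l\Bigr)=\bigoplus_l\rv(t_l)
\quad\text{whenever the sum is clean.}
\end{equation}

Given $\theta\subseteq\RV^s$ and $d\geq1$, we define two relations. The first
holds between a tuple $B=(B_\sigma)_{\sigma\in[s]}$ of $k$-linear forms on
$K^d$ and vectors $A^1,\dots,A^k\in K^d$:
\[
\theta^K_d(B;A^1,\dots,A^k)\iff
\theta\bigl((\rv B_\sigma(A^1,\dots,A^k))_{\sigma\in[s]}\bigr).
\]
The second holds between a family $u=(u_{\sigma,l})_{\sigma\in[s],\,l\in[d]^k}$
in $\RV$ and tuples $z^1,\dots,z^k\in\RV^d$:
\[
\theta^{\RV}_d(u;z^1,\dots,z^k)\iff
\theta\Bigl(\Bigl(\bigoplus_{l\in[d]^k}u_{\sigma,l}\,z^1_{l_1}\cdots
z^k_{l_k}\Bigr)_{\sigma\in[s]}\Bigr).
\]
Note that $\theta^{\RV}_d$ depends only on $\theta$, $\kappa$ and $\Gamma$.

\begin{lemma}[The Grid Lemma]\label{L:grid}
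For all $k,s,d,m$ there is $M$, independent of $K$ and $\theta$, such that if
$\theta^K_d$ has a $\cP$-grid of size $M$, then $\theta^{\RV}_d$ has a
$\cP$-grid of size $m$.
\end{lemma}

\begin{proof}
We use the product Ramsey theorem \cite{GRS}: if the subgrids of a given size
of a sufficiently large grid are coloured with a given number of colours, then
all those inside some large subgrid have the same colour. Choose $L$ large with
respect to $k,s,d,m$, and then $M$ large with respect to $L$. Let $(A^j_i)$ be
a $\cP$-grid of size $M$ for $\theta^K_d$.

Apply Proposition~\ref{P:basis} to each of the $k$ sequences, and pass to the
resulting subgrid. We get subspaces $V_j$ and bases $w^j_1,\dots,w^j_{r_j}$ of
their duals. Put $w^j_l=0$ for $r_j<l\leq d$. On $V_1\times\dots\times V_k$,
every $k$-linear form $B_\sigma$ can be written as
\begin{equation}\label{E:expand}
B_\sigma(A^1,\dots,A^k)=\sum_{l\in[d]^k}c_{\sigma,l}\,
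w^1_{l_1}(A^1)\cdots w^k_{l_k}(A^k),\qquad c_{\sigma,l}\in K.
\end{equation}
Call $(i_1,\dots,i_k)$ \emph{bad} for $B_\sigma$ if this sum is not clean at
$(A^1_{i_1},\dots,A^k_{i_k})$.

No product $I_1\times\dots\times I_k$ of $d$-element sets consists entirely of
points which are bad for $B_\sigma$. If some $r_j$ is $0$, there are no bad
points at all. Otherwise choose $r_j$ indices in each $I_j$. This gives $k$
balanced matrices, and Lemma~\ref{L:balanced}, applied to their Kronecker
product, provides a point at which \eqref{E:expand} is clean.

Put $z^j_i=(\rv w^j_l(A^j_i))_{l\in[d]}$. Colour each subgrid of size $m$ of
$(z^j_i)$ by the set of those subsets of $[m]^k$ which are traces of
$\theta^{\RV}_d$ on it. Passing to a subgrid once more, we may assume that the
whole grid has size $mL$ and that all its subgrids of size $m$ have the same
colour. It remains to show that this colour contains every $S\in\cP_m$.

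Divide each of the $k$ index sets $[mL]$ into $m$ consecutive blocks of length
$L$, and let $\widetilde S\subseteq[mL]^k$ be the union of the products of
blocks indexed by $S$. By $(*)$ we have $\widetilde S\in\cP_{mL}$. So
$\widetilde S$ is the trace of some $B=(B_\sigma)_\sigma$ on $(A^j_i)$. Colour
each point of $[mL]^k$ by the set of those $\sigma$ for which it is bad. Apply
the product Ramsey theorem successively to the $m^k$ products of blocks. As $L$
is large, we can shrink all blocks to size $d$ in such a way that each product
of blocks is monochromatic. By what we showed above, no point of these products
is then bad for any $B_\sigma$.

Choose one index from each shrunken block. On the resulting subgrid of
$(A^j_i)$, the trace of $B$ is $S$. By \eqref{E:clean} and \eqref{E:expand},
the trace of $u=(\rv c_{\sigma,l})_{\sigma,l}$ on the corresponding subgrid of
$(z^j_i)$ is $S$ as well.
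\end{proof}

\section{Transfer of $\NIP_k$ and $\NFOP_k$}\label{S:transfer}

\subsection{The transfer theorem}

\begin{theorem}\label{T:transfer}
Let $K$ be a non-trivially valued, separable-algebraically maximal Kaplansky
$\ac$-valued field of equal characteristic, in any enrichment of $\cL$. Let
$n,k\geq1$, and let $\cP$ be $\IP_k$ or $\FOP_k$. If some $\Sigma_n$-formula
has $\cP$ in $K$, then some $\Sigma_n$-formula has $\cP$ in the enriched
residue field or in the enriched value group.
\end{theorem}

We first treat formulas in which the field terms are polynomials.

\begin{lemma}\label{L:poly}
Let $\kappa$ be a field and $\Gamma$ an ordered abelian group, both possibly
with extra structure. Let $\theta\in\cB_n$, and let
$P_1,\dots,P_s\in\Z[x,y_1,\dots,y_k]$, where $x$ and the $y_j$ are tuples.
Suppose that, for arbitrarily large $M$, the relation
\[
\theta(\rv P_1(x,y_1,\dots,y_k),\dots,\rv P_s(x,y_1,\dots,y_k))
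\]
has a $\cP$-grid of size $M$ in some $\ac$-valued field $K_M$ with residue
field $\kappa$ and value group $\Gamma$. Then some $\Sigma_n$-formula has $\cP$
in $\kappa$ or in $\Gamma$.
\end{lemma}

\begin{proof}
Let $A^j(y_j)$ be the vector of all monomials in $y_j$ of degree at most
$\max_\sigma\deg P_\sigma$, padded with zeros to a common length $d$. For each
value $b$ of $x$, the polynomial $P_\sigma(b,y_1,\dots,y_k)$ is a $k$-linear
form evaluated at $(A^1(y_1),\dots,A^k(y_k))$. So $\theta^{K_M}_d$ has a
$\cP$-grid of size $M$. By Lemma~\ref{L:grid}, $\theta^{\RV}_d$ has $\cP$.

The relation $\theta^{\RV}_d$ is defined by a formula in $\cB_n$. Indeed,
distinguish cases according to which summands of each $\bigoplus$ have minimal
value, and according to whether their angular components add up to $0$. The
cases are quantifier-free, and in each of them the arguments of $\theta$ are
given by terms of $\kappa$ and of $\Gamma$. By Fact~\ref{F:boolean}, one of the
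$\Sigma_n$-formulas in this Boolean combination has $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transfer}]
Let $\varphi(x;y_1,\dots,y_k)$ be a $\Sigma_n$-formula with $\cP$, and write
$z=(x,y_1,\dots,y_k)$. As $\ac$ and $v$ are surjective, we may assume that all
free variables are of sort $K$. By Proposition~\ref{P:normal}, $\varphi$ is
equivalent to $\theta(\rv t(z))$, with $\theta\in\cB_n$ and $t$ a tuple of
field terms. In characteristic $0$ the terms are polynomials, and
Lemma~\ref{L:poly} finishes the proof.

Suppose that the characteristic is $p>0$. For each $M$, choose a $\cP$-grid
$(a^j_i)$ of size $M$, and for each $S\in\cP_M$ a tuple $b_S$ with trace $S$.
Let $Z_M$ be the finite set of all tuples $(b_S,a^1_{i_1},\dots,a^k_{i_k})$,
and let $K_M$ be the extension of $K$ given by Lemma~\ref{L:terms}(1) for
$Z_M$. It is purely inseparable, $\kappa$ is perfect and $\Gamma$ is
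$p$-divisible. So $K_M/K$ is immediate, and $K_M$ is an $\ac$-valued field with
residue field $\kappa$ and value group $\Gamma$.

The degrees of imperfection of the $K_M$ are bounded. We keep only an infinite
set of $M$ for which they have the same value $e'$. Let $h$ and $\rho$ be given
by Lemma~\ref{L:terms}(2) for $e'$, and let $P$ be the tuple of all polynomials
which occur in the description of $\rho$. The tuple $\rv P$ determines the
relevant piece of $\rho$, and on each piece the entries of $\rv\rho$ are
quotients of entries of $\rv P$. Since $n\geq1$, substituting quotients into a
$\Sigma_n$-formula gives a $\Sigma_n$-formula. Hence there is
$\theta'\in\cB_n$, independent of $M$, such that
\[
K\models\varphi(z)\iff\theta'\bigl(\rv P(\Lambda^h(z),\beta)\bigr)
\qquad\text{for all }z\in Z_M,
\]
where $\beta$ is a $p$-basis of $K_M$ and the right side is computed in $K_M$.

Recall that $\Lambda^h$ acts entry by entry. So $(\Lambda^h(a^j_i))$ is a
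$\cP$-grid of size $M$ for $\theta'(\rv P)$ in $K_M$, the trace of
$(\Lambda^h(b_S),\beta)$ being $S$. We conclude by Lemma~\ref{L:poly}.
\end{proof}

\subsection{Applications to henselian fields}

The algebraic conditions come from the following explicit form, due to
Boissonneau, of theorems of Kaplan, Scanlon and Wagner \cite{KSW} and of Hempel
\cite{Hem}.

\begin{fact}[\cite{Boi1}]\label{F:AS}
If an infinite field of characteristic $p>0$ has an Artin--Schreier extension,
then the formula $\exists t\;x=y_1\cdots y_k(t^p-t)$ has $\IP_k$ in it.
\end{fact}

\begin{theorem}\label{T:classification}
Let $(K,v)$ be a non-trivially valued henselian field of equal characteristic,
let $n\geq1$, and let $\cP$ be $\IP_k$ for some $k\geq1$ or $\FOP_k$ for some
$k\geq2$. The following are equivalent:
\begin{enumerate}
\item No $\Sigma_n$-formula has $\cP$ in $(K,v)$.
\item $(K,v)$ is separably defectless Kaplansky, and no $\Sigma_n$-formula has
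$\cP$ in the residue field.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). The field $K$ is separable-algebraically maximal
Kaplansky. After passing to an $\aleph_1$-saturated elementary extension, we
may equip it with an angular component map. Ordered abelian groups are $\NIP$
\cite{GS}, so no formula has $\cP$ in $\Gamma$. Now apply
Theorem~\ref{T:transfer}.

(1)$\Rightarrow$(2). For $\IP_1$ this direction is in \cite{SM2}, and the usual
argument works in general. The assertion about the residue field is clear, as
it is one of the sorts. So only the case of characteristic $p>0$ needs proof.

Let $L/K$ be a finite extension. In coordinates with respect to a basis, the
formula of Fact~\ref{F:AS} for $L$ becomes an existential formula for $K$. Its
parameters can be added to the variables $x$. By (1) it does not have $\IP_k$,
so $L$ has no Artin--Schreier extension. By Galois theory, $K$ has no finite
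separable extension of degree divisible by $p$.

The defect of a finite extension is a power of $p$ dividing its degree, so $K$
is separably defectless. If $v(a)<0$, then $X^p-X-a$ has a root in $K$, of
value $v(a)/p$. So $\Gamma$ is $p$-divisible. Finally, suppose that some monic
irreducible polynomial over $\kappa$ has degree divisible by $p$. As $v$ is
non-trivial, it has a monic lift to $\cO$ whose linear coefficient is not zero.
This lift is irreducible and separable, a contradiction. Thus $\kappa$ is
perfect and has no finite extension of degree divisible by $p$.
\end{proof}

Letting $n$ vary, we obtain the following.

\begin{corollary}\label{C:NFOP}
Let $k\geq2$. A non-trivially valued henselian field of equal characteristic is
$\NFOP_k$ if and only if it is separably defectless Kaplansky and its residue
field is $\NFOP_k$.\qed
\end{corollary}

Lemma~\ref{L:poly} also applies in the presence of operators.

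\begin{corollary}\label{C:operators}
Let $K$ be an $\ac$-valued field of any characteristic. Suppose that the field
sort carries the ring structure and a family of endomorphisms and derivations,
that $\kappa$ and $\Gamma$ carry arbitrary extra structure, and that the sorts
are connected only by $v$ and $\ac$. If the theory of $K$ eliminates field
quantifiers and both $\kappa$ and $\Gamma$ are $\NIP_k$, respectively
$\NFOP_k$, then so is $K$.
\end{corollary}

\begin{proof}
Suppose that a formula has $\cP$. As before, we may assume that it has the form
$\theta(\rv t(x,y_1,\dots,y_k))$ with $\theta\in\cB_n$ for some $n$. As in
\cite[proof of Lemma~4.2]{CH}, we write the terms as ordinary polynomials in
the images of the individual variables under finitely many words in the
operators. Replacing each tuple by the tuple of these images turns $\cP$-grids
into $\cP$-grids, and Lemma~\ref{L:poly} applies.
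\end{proof}

For example, this covers the $\sigma$-henselian fields of residue
characteristic $0$ with an isometry and enough constants, which eliminate field
quantifiers by \cite{AvdD}.

\section{Open problems}\label{S:open}

The classification of Anscombe and Jahnke includes mixed characteristic. The
results of Section~\ref{S:grids} hold there too. What we lack is a substitute
for Proposition~\ref{P:normal} and Lemma~\ref{L:terms}, in particular for
finitely ramified fields whose residue field has infinite degree of
imperfection.

\begin{question}
Does the classification in \cite{AJ} hold in mixed characteristic for each
level $\Sigma_n$ separately? Does it hold for $\NFOP_k$?
\end{question}

The proof of the Grid Lemma discards the points at which cancellation occurs.
This is harmless for $\IP_k$ and $\FOP_k$ because of $(*)$. In a witness to the
tree property of the second kind, however, each tuple satisfies only boundedly
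many formulas of each row, and these could be exactly the ones discarded.

\begin{question}
Let $K$ be henselian of residue characteristic $0$, and suppose that no Boolean
combination of $\Sigma_n$-formulas has $\mathrm{TP}_2$ in the residue field. Is
the same true in $K$?
\end{question}

\end{document}
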